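\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{A Universal Bound on the Muon $\bm{g-2}$ from Leptophilic Kaluza-Klein Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the one-loop contribution of a leptophilic Kaluza-Klein (KK) tower to $(g-2)_\mu$ is bounded by the shifts that the same tower induces in the neutrino-electron couplings. The bound has optimal constants. It holds for any number and shape of the extra dimensions, any KK spectrum and cutoff, and any family-universal vector and axial couplings. The published LSND and CHARM~II results then imply $\Delta a_\mu<8\times10^{-11}$ at 95\% CL. This is 30 times smaller than the contribution for which these towers were proposed, and it excludes the explanation by light KK modes that had survived LEP. We also bound towers that couple to the muon family alone.
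\end{abstract}

\maketitle

In D-brane models of low scale gravity~\cite{ADD} lepton number $L$ is gauged, and its gauge boson may propagate in large extra dimensions. Anchordoqui, Antoniadis, Huang, L\"ust and Taylor~\cite{AAHLT} pointed out that the Kaluza-Klein (KK) modes of this boson largely escape LHC searches. They summed the contributions of these modes to $a_\mu=(g-2)_\mu/2$ for one and two flat dimensions, with a compactification scale $M$ far above the muon mass $m$. The sum could account for the discrepancy of $(251\pm59)\times10^{-11}$ reported in 2021. An addendum~\cite{Add} showed that LEP limits the effect to ${\cal O}(10^{-11})$ when all modes are much heavier than 209~GeV. It found that lighter towers remain viable, and gave benchmarks with $M=60$~GeV, 105~MeV and 10.5~MeV. Antoniadis and Rondeau~\cite{AR} then built brane configurations for this scenario, including one in which only the muonic lepton number is gauged.

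The final Fermilab measurement has since reduced the experimental error on $a_\mu$ to $14.5\times10^{-11}$~\cite{FNAL}. With the lattice-based Standard Model (SM) prediction~\cite{WP25},
\begin{equation}
a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11},
\label{now}
\end{equation}
which leaves room for a contribution of up to $140\times10^{-11}$. It is thus important to know how much a KK tower can really supply.

For a single $Z'$, neutrino-electron scattering is known to be a strong constraint~\cite{single,Bodas,Greljo}. Those exclusion curves do not apply directly to a tower. Each mode may lie below the curve while the sum is large, and modes with different masses and chiral couplings may cancel in an amplitude. Towers have been treated in specific geometries: bulk vectors in flat space in~\cite{Graesser}, electroweak KK modes constrained by the Fermi constant in~\cite{NY}, and five-dimensional $L_\mu-L_\tau$ models compared numerically with neutrino data in~\cite{CCKN}. In this Letter we derive an inequality between $\Delta a_\mu$ and the neutrino-electron amplitudes that holds for all spectra at once, and we use it to settle the family-universal scenario of~\cite{AAHLT,Add,AR}.

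Consider neutral vector bosons $X_n$ with masses $M_n>0$ and couplings
\begin{equation}
{\cal L}=\sum_{n,\ell}X_n^\alpha\left(\epsilon_L^n\,\bar L_\ell\gamma_\alpha L_\ell+\epsilon_R^n\,\bar\ell_R\gamma_\alpha\ell_R\right),
\label{lag}
\end{equation}
where $L_\ell=(\nu_\ell,\ell_L)$. As in~\cite{AAHLT}, we take the couplings to be family universal, neglect mixing with the SM gauge bosons, and work to lowest order in the couplings. We allow $\epsilon_L^n\neq\epsilon_R^n$, because doublets and singlets live at different brane intersections. The masses and the real couplings are otherwise arbitrary, provided that $\sum_n(\epsilon_{L,R}^n)^2/M_n^2$ converges. Curvature, warping, brane terms and the form factor at the string scale $M_s$ only change these numbers. The sum may also be an integral over a continuum of spin-one states.

Let $v_n=(\epsilon_L^n+\epsilon_R^n)/2$, $w_n=(\epsilon_L^n-\epsilon_R^n)/2$ and $r_n=M_n^2/m^2$. The vertex correction due to the $X_n$ is~\cite{Leveille}
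\begin{equation}
\Delta a_\mu=\frac{1}{4\pi^2}\sum_n\left[v_n^2K_V(r_n)-w_n^2K_A(r_n)\right],
\label{loop}
\end{equation}
with
\begin{align}
K_V(r)&=\int_0^1dx\,\frac{x^2(1-x)}{x^2+(1-x)r}\,,\nonumber\\
K_A(r)&=\int_0^1dx\,\frac{x(1-x)(4-x)+2x^3/r}{x^2+(1-x)r}\,.
\end{align}
Setting $t(x)=x^2/(1-x)$ and using $t/[r(r+t)]=1/r-1/(r+t)$, we can write
\begin{equation}
K_V=\int_0^1\frac{x^2\,dx}{r+t}\,,\qquad
K_A=\frac1r+\int_0^1\frac{x(2-x)\,dx}{r+t}\,.
\label{kernels}
\end{equation}

For vector couplings, $w_n=0$, the tower therefore enters only through its spacelike propagator at the position of the leptons, $G(Q^2)=\sum_nv_n^2/(M_n^2+Q^2)$:
\begin{equation}
\Delta a_\mu=\frac{m^2}{4\pi^2}\int_0^1dx\,x^2\,G\big(m^2t(x)\big).
\label{spacelike}
\end{equation}
This is the counterpart of the spacelike formula for hadronic vacuum polarization~\cite{LPdR}. The results of~\cite{AAHLT} follow on replacing $G$ by $G(0)$. In one flat dimension, with $M_n=nM$, $n\geq1$, and $v_n^2=g_L^2=4\pi\alpha_L$, Eq.~(\ref{spacelike}) gives for every $M$
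\begin{equation}
\Delta a_\mu=\frac{\alpha_L}{2\pi}\int_0^1dx\,(1-x)\,(\zeta\coth\zeta-1),
\end{equation}
where $\zeta=\pi m\sqrt{t(x)}/M$. It interpolates between $\pi\alpha_Lm^2/(18M^2)$ for $M\gg m$ and $2\alpha_Lm/(15M)$ for $M\ll m$.

The same spacelike momenta are exchanged when a neutrino of energy $E$ gives an electron a recoil energy $T$, since $Q^2=2m_eT$. For $E\gg m_e$,
\begin{equation}
\frac{d\sigma(\nu_\mu e)}{dT}=\frac{2G_F^2m_e}{\pi}\left[\kappa_L^2+\kappa_R^2\left(1-\frac TE\right)^2\right].
\label{xsec}
\end{equation}
For $\bar\nu_\mu$ one exchanges $\kappa_L$ and $\kappa_R$, and for $\nu_e$ one replaces $\kappa_L$ by $1+\kappa_L$. In the SM $\kappa_L=-0.273$ and $\kappa_R=0.233$, so that $g_V\equiv\kappa_L+\kappa_R=-0.040$. The longitudinal part of the $X_n$ propagator vanishes against the neutrino current, and the tower shifts the couplings by
\begin{equation}
\delta\kappa_{L,R}(T)=\frac{1}{2\sqrt2\,G_F}\sum_n\frac{\epsilon_L^n\,\epsilon_{L,R}^n}{M_n^2+2m_eT}\,.
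\label{shifts}
\end{equation}
The scales that relate the two processes are
\begin{align}
a_0&=\frac{\sqrt2\,G_Fm^2}{12\pi^2}=155.5\times10^{-11},\nonumber\\
T_0&=\frac{m^2}{2m_e}=10.9~{\rm GeV}.
\end{align}
For vector couplings, Eq.~(\ref{spacelike}) becomes a sum rule with no model parameter left in it:
\begin{equation}
\Delta a_\mu=3a_0\int_0^1dx\,x^2\,\delta g_V\big(T_0\,t(x)\big).
\label{sumrule}
\end{equation}

We now state the main result, which needs neither vector couplings nor data at all energies. Define the observable
\begin{equation}
B(T)=\min\left\{2\,\delta\kappa_R,\ \tfrac52\,\delta\kappa_L,\ c\,\delta g_V\right\},
\label{B}
\end{equation}
with $c=10-4\sqrt5\simeq1.056$. For vector couplings $B=\delta g_V$. {\it Every tower of the form (\ref{lag}) satisfies}
\begin{equation}
\Delta a_\mu\leq a_0\,B(T)
\label{one}
\end{equation}
{\it for all $T\leq2T_0/3\simeq7.3$~GeV, and}
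\begin{equation}
\Delta a_\mu\leq a_0\left[\tfrac78\,B(T_1)+\tfrac18\,B(T_2)\right]
\label{two}
\end{equation}
{\it for all $T_1\leq7T_0/3\simeq25.5$~GeV and $T_2\leq T_0/9\simeq1.2$~GeV.} For vector couplings and $T=0$, Eq.~(\ref{one}) is the analogue of the Bell--de Rafael bound on hadronic vacuum polarization~\cite{BdR}. The extension to nonzero $T$ is what gives control over arbitrarily light modes.

The proof has three steps. First we compare the two kernels. Since $2x-3x^2$ is the derivative of $x^2(1-x)$ and $t$ is increasing, Eq.~(\ref{kernels}) and an integration by parts give
\begin{equation}
K_A-\frac1r-2K_V=\int_0^1dx\,\frac{x^2(1-x)\,t'(x)}{(r+t)^2}\geq0.
\label{KA}
\end{equation}

Second, we bound $K_V$ by propagators. As a function of $s=1/t$, the quantity $1/(r+t)=s/(1+rs)$ is concave. Jensen's inequality on an interval $I\subset[0,1]$ then yields
\begin{equation}
\int_I\frac{3x^2\,dx}{r+t}\leq\frac{A_I}{r+A_I/C_I}\,,
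\end{equation}
where $A_I=\int_I3x^2dx$ and $C_I=\int_I3(1-x)\,dx$. For $I=[0,1]$, $[\frac12,1]$ and $[0,\frac12]$, the pair $(A_I,C_I)$ equals $(1,\frac32)$, $(\frac78,\frac38)$ and $(\frac18,\frac98)$, respectively. Hence, in the stated ranges of recoil energy, each of the functions
\begin{equation}
P=\frac{1}{r+T/T_0}\,,\quad
P=\frac{7/8}{r+T_1/T_0}+\frac{1/8}{r+T_2/T_0}
\label{P}
\end{equation}
obeys
\begin{equation}
3K_V(r)\leq P(r)\leq1/r\qquad\mbox{for all }r>0.
\label{sandwich}
\end{equation}

Third, we treat the couplings of a given mode. From (\ref{KA}) and (\ref{sandwich}),
\begin{align}
3\left(v^2K_V-w^2K_A\right)&\leq3(v^2-2w^2)K_V-3w^2/r\nonumber\\
&\leq h\,P(r),
\label{mode}
\end{align}
where $h=\max\{v^2-5w^2,\,-3w^2\}$. Using $\epsilon_{L,R}=v\pm w$ and $c^2=20(c-1)$, one has the identities
\begin{align}
\epsilon_L\epsilon_R&=v^2-5w^2+4w^2,\nonumber\\
\tfrac54\,\epsilon_L^2&=v^2-5w^2+\tfrac14(v+5w)^2,\label{forms}\\
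c\,\epsilon_Lv&=v^2-5w^2+5\,(w+cv/10)^2.\nonumber
\end{align}
The three left-hand sides are also bounded below by $-w^2$, $0$ and $-cw^2/4$, respectively, so each of them is at least $h$. By (\ref{shifts}),
\begin{equation}
\frac{1}{12\pi^2}\sum_n\frac{\epsilon_L^n\epsilon_{L,R}^n}{r_n+T/T_0}=2a_0\,\delta\kappa_{L,R}(T).
\end{equation}
It follows that, for any $T$,
\begin{equation}
\frac{1}{12\pi^2}\sum_n\frac{h_n}{r_n+T/T_0}\leq a_0B(T).
\label{hsum}
\end{equation}
Inserting (\ref{mode}) in (\ref{loop}) and applying (\ref{hsum}) to each term of (\ref{P}) proves (\ref{one}) and (\ref{two}).

None of the constants in (\ref{B}) and (\ref{one}) can be improved. For a single mode with $r\to\infty$, the left-hand side of (\ref{mode}) approaches $(v^2-5w^2)/r$. The three entries of $B$ then give equality at $w=0$, $w=-v/5$ and $w=-cv/10$, respectively. For a single mode with $w=0$ and $r\to0$ one has $K_V\to1/2$, and so $\Delta a_\mu/(a_0B)\to3T/(2T_0)$. The range of $T$ in (\ref{one}) therefore cannot be extended.

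The size of the effect is easily seen. A tower with $\Delta a_\mu=251\times10^{-11}$ must have $\delta\kappa_R>0.80$ and $\delta\kappa_L>0.64$ at all recoil energies below 7.3~GeV. The low energy $\nu_ee$ cross section is then more than four times its SM value, whereas LSND measured a ratio of $1.09\pm0.16$~\cite{LSND}. This excludes the parameter region of~\cite{AAHLT} and all three benchmarks of~\cite{Add}. Light modes evade LEP because their propagators are cut off by the collision energy. In neutrino-electron scattering the momentum transfer is as soft as in the $g-2$ loop, and there is no such suppression.

To obtain a limit we may assume $\Delta a_\mu>0$, so that both shifts are positive at low energy. LSND used equal fluxes of $\nu_e$, $\nu_\mu$ and $\bar\nu_\mu$ from decays at rest, and required $T>18$~MeV. With $z=2T/m\in[\frac13,1]$, the part of the recoil spectrum that depends on $\kappa_L$ is proportional to $\phi\,(1+\kappa_L)^2+\chi\,\kappa_L^2$, where
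\begin{align}
\phi&=(1-z)^2(1+2z+3z^2),\nonumber\\
0\leq\chi&\leq\theta(0.564-z)+(1-z)^2.
\end{align}
Here $\phi$ is the fraction of the $\nu_e$ flux with $E>T$. The step function comes from the 29.8~MeV $\nu_\mu$ line, and the last term bounds the $\bar\nu_\mu$ contribution.\footnote{We neglect terms of order $m_e/E$ and neutrinos from decays in flight, which give 3\% of the events. LSND subtracts the $\nu_\mu$ and $\bar\nu_\mu$ events and notes that their sum depends only weakly on $\sin^2\theta_W$.} Since $\phi>0.58$ for $z\leq0.564$ and $(1-z)^2\leq\phi/2$, we have $\chi\leq2.3\,\phi$. Thus $\phi\,(1+\kappa_L)+\chi\kappa_L\geq0$ for $\kappa_L\geq-0.273$, and the rate at every $T$ grows with $\delta\kappa_L$. It also grows with $\delta\kappa_R$, because $\kappa_R>0$.

Let $b_2$ be the minimum of $B$ over the LSND window. Both shifts are at least $2b_2/5$ there, so the rate is at least the one obtained by raising $\sin^2\theta_W$ by $2b_2/5$. LSND finds $\sin^2\theta_W=0.248\pm0.051$, where the SM value of $g_V$ corresponds to $0.230$. Therefore
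\begin{equation}
b_2\leq0.045\pm0.128,
\label{b2}
\end{equation}
or $b_2<0.26$ at 95\% CL (one-sided). By (\ref{one}), LSND alone gives $\Delta a_\mu<40\times10^{-11}$.

CHARM~II measured $\nu_\mu e$ and $\bar\nu_\mu e$ scattering for $3<T/{\rm GeV}<24$, which lies inside the range allowed for $T_1$, and found $g_V=-0.035\pm0.017$~\cite{CHARM}. The sign ambiguities of this fit are harmless. A negative $\kappa_R$ gives $B<0$. A positive $\kappa_L$ would raise the $\nu_ee$ cross section at LSND by a factor of at least 1.8, since $\delta\kappa_L$ decreases with $T$. We read the fitted value as a weighted average of $g_V(T)$ over the window. The minimum $b_1$ of $B$ over this window then obeys $b_1\leq c\,(0.005\pm0.017)$. Inserting $b_1$ and $b_2$ in (\ref{two}) and adding the independent errors in quadrature, we find $\Delta a_\mu\leq(1.6\pm3.5)\times10^{-11}$, that is
\begin{equation}
\Delta a_\mu<8\times10^{-11}\qquad(95\%~{\rm CL}).
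\label{limit}
\end{equation}

While (\ref{one}) and (\ref{two}) are exact at this order, the number in (\ref{limit}) rests on published fits with Gaussian errors. It is not a detector-level reanalysis of CHARM~II, whose difficulties are discussed in~\cite{Greljo}. The conclusion depends little on how the fit weights the recoil energies. Indeed, if $\Delta a_\mu>11\times10^{-11}$ and $b_2<0.26$, then (\ref{two}) forces $g_V(T)>0$ throughout the window. The $\bar\nu_\mu e$ cross section would exceed the $\nu_\mu e$ one at every $T$, while CHARM~II finds the opposite ordering at $2\sigma$.

The limit (\ref{limit}) is close to the best that these data allow, since a single heavy mode with $\Delta a_\mu=5\times10^{-11}$ is compatible with them. For a particular spectrum, collider searches can be stronger, but (\ref{limit}) needs no information on masses or branching fractions. For the model of~\cite{Add}, in which $g_L^2=g_sM/M_s$ with $g_s$ the string coupling, one has $\Delta a_\mu=g_sm^2/(72MM_s)$ when $M\gg m$. Equation~(\ref{limit}) then requires $MM_s>1.9\times10^6\,g_s~{\rm GeV}^2$, in place of the value $5\times10^4\,g_s~{\rm GeV}^2$ proposed there.

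D-brane models can depart from family universality in two ways. In the first, all families end on the same $U(1)_L$ brane, but at different points. Take one flat dimension with gauge coupling $g_5$, and flavor-diagonal vector couplings at points $y_e$ and $y_\mu$ a distance $d$ apart. The propagator $u(y)\geq0$ from a source at $y_i$ solves
\begin{equation}
-u''+W(y)\,u=g_5^2\,\delta(y-y_i)
\end{equation}
with Neumann conditions at the ends, where $W\geq0$ is $Q^2$ plus any bulk or brane mass terms. Integrating inward from the two ends shows that $u$ peaks at the source and that $|u'|\leq\int Wu\,dy=g_5^2$. The propagators between the families thus satisfy
\begin{equation}
G_{ee}\geq G_{\mu e}\geq G_{\mu\mu}-g_5^2\,d.
\end{equation}
The neutrino data bound $G_{\mu e}$ as before, while $\Delta a_\mu$ involves $G_{\mu\mu}$. With $g_5^2=\pi g_s/(2M_s)$, which matches the normalization of~\cite{Add}, the limit (\ref{limit}) is raised by at most
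\begin{equation}
\frac{m^2g_5^2\,d}{12\pi^2}=0.15\times10^{-11}\,g_s\,(dM_s)\left(\frac{10~{\rm TeV}}{M_s}\right)^2.
\end{equation}
All doublets lie on the weak stack, which is localized in the large dimension. Thus $dM_s$ is of order one, and the correction is small.

In the second, only the muon family ends on the bulk brane~\cite{AR}. Electrons then decouple at tree level and (\ref{limit}) does not apply. For vector couplings Eq.~(\ref{spacelike}) still gives $\Delta a_\mu\leq a_0\,\delta(0)$, where $\delta(Q^2)=G(Q^2)/(\sqrt2G_F)$. This has two consequences.
\begin{itemize}
\item The tower enhances trident production, $\nu_\mu N\to\nu_\mu\mu^+\mu^-N$. Neglecting muon mass terms, the matrix element of~\cite{trident} gives
\begin{equation}
\frac{\sigma}{\sigma_{\rm SM}}=\frac{\langle[C_V+\delta(Q^2)]^2\rangle+1/4}{C_V^2+1/4}\,,
\end{equation}
where $C_V=0.96$ and the average is over SM events. The CCFR ratio $0.82\pm0.28$~\cite{CCFR} implies $\langle\delta\rangle<0.21$ at $2\sigma$. If $M_1$ is the lowest mass, then $\delta(Q^2)\geq\delta(0)/(1+Q^2/M_1^2)$ term by term. By convexity,
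\begin{equation}
\Delta a_\mu<33\times10^{-11}\left(1+\langle Q^2\rangle/M_1^2\right).
\label{muonic}
\end{equation}
Kinematics gives $Q^2\leq2E|\vec q\,|$, with $\vec q$ the momentum taken from the nucleus. For $E\simeq160$~GeV and coherent scattering, $|\vec q\,|\lesssim0.1$~GeV, we estimate $\langle Q^2\rangle\lesssim30~{\rm GeV}^2$. Compactification scales $M\gtrsim10$~GeV, as in~\cite{AR}, then allow only $\Delta a_\mu\lesssim45\times10^{-11}$.

\item Suppose that the Green-Schwarz axion $\vartheta$ is localized with the muon at $y_\mu$, through a term $\frac12f^2[X_\alpha(y_\mu)-\partial_\alpha\vartheta]^2$, and neglect the other $U(1)$ factors. Summing insertions of this term, as in models with a brane Higgs~\cite{MPR}, turns the original propagator $G_0$ into $G=G_0/(1+f^2G_0)\leq1/f^2$. Hence
\begin{equation}
\Delta a_\mu\leq\frac{m^2}{12\pi^2f^2}=\frac{\alpha_L}{3\pi}\frac{m^2}{M_0^2}\,,
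\end{equation}
where $g_L$ is now the zero-mode coupling and $M_0=g_Lf$ is the mass that the zero mode would acquire by itself. For such an axion the KK sum gives no enhancement over a single heavy $Z'$, whatever the radii.
\end{itemize}
These arguments leave open a purely muonic tower that has modes below a few GeV and a different origin for its mass.

In summary, the one-loop contribution of a family-universal leptophilic tower to $(g-2)_\mu$ is bounded, with optimal constants, by neutrino-electron amplitudes at energies that have already been probed. The bound is independent of the compactification and of the string scale. Existing data give $\Delta a_\mu<8\times10^{-11}$, which is more than an order of magnitude stronger than the direct limit from (\ref{now}) and smaller than the final experimental error. Should improved hadronic calculations restore a significant discrepancy, the one-loop exchange of such a tower could not account for it.

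\end{document}
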